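\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cmp}{\mathbin{;}}

\begin{document}

\title{Implication via Functions and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai showed that every abstract implication on a monoidal poset is represented, up to a monotone correcting map, by the implication of a non-commutative spacetime. We prove this theorem in a few lines, taking a power of the downset quantale as the space and an existential quantifier as the time. He also showed that no correcting map is needed when the multiplication is left residuated and the implication internalizes the closed monoidal structure. We give a short proof of this as well, by composing binary relations. The argument does not use residuation. It therefore shows that a strong algebra embeds into a non-commutative spacetime exactly when it internalizes its monoidal structure, which answers a question from the same paper.
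\end{abstract}

\section{Introduction}
\begin{quote}
\textit{Adjoint functors arise everywhere.} \cite{Mac}
\end{quote}

The Heyting implication and the residuals of substructural logic bear this slogan out, since each of them is defined as a right adjoint. Weak implications, such as Visser's \cite{Vi} and the strict implications studied by Celani and Jansana \cite{CJ}, look like exceptions. They turn an entailment into a proposition, but they come with a list of axioms rather than an adjunction. Akbar Tabatabai \cite{AT} proposed that the missing ingredient is time. If propositions form a quantale and $\nabla w$ says that $w$ held at some earlier moment, then the equivalence
\[
u \otimes \nabla w \leq v \quad \text{iff} \quad w \leq u \to_{\mathcal{S}} v
\]
defines an implication that can be applied only after a delay. He calls such a structure $\mathcal{S}$ a non-commutative spacetime.\\

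The main result of \cite{AT} is that these implications account for all the others. Its general form \cite[Theorem 6.1]{AT} assumes only that $\to$ internalizes reflexivity and transitivity. It provides a non-commutative spacetime $\mathcal{S}$, an embedding $i$ and a monotone map $F$ such that
\[
i(a \to b)=F(i(a)) \to_{\mathcal{S}} F(i(b)).
\]
Its exact form \cite[Theorem 6.2]{AT} removes $F$, provided that the multiplication has a left residual and the implication internalizes the closed monoidal structure. The representation was later used to motivate the theory of $\nabla$-algebras \cite{AAM}, and a version of the general form for distributive lattices is proved in \cite[Lemma 5.1]{Geo}. Our purpose is to give simpler proofs of both forms. We do not revisit the Kripke representation for semilattices or the completeness theorems of \cite{AT}.\\

Let us begin with the general form. As in \cite{AT}, the starting point is the Yoneda lemma, which here says that $c \leq a \to b$ iff $(x \to a) \otimes c \leq x \to b$ for all $x$. This suggests working with functions of $x$. However, $c$ must then range over such functions too, and it may itself depend on $x$. The solution in \cite{AT} is to use finitely supported functions of infinitely many variables and a shift that supplies a fresh variable, and then to lift the shift to a completion. The proof in \cite{Geo} also forms an algebra of functions first and completes it afterwards. We take these two steps in the opposite order. When the values already lie in a complete lattice, the dependence on $x$ is removed by taking the join over all $x$, and this join can serve as $\nabla$. One variable is enough, and there is no shift to lift. The operator itself is familiar: it is the quantifier of Halmos's functional monadic algebras \cite{Hal}.\\

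For the exact form, \cite{AT} puts a ternary relation, in the style of relevant logic, on the upsets of the algebra. It proves three claims about this relation, one of which uses the residual, and derives the adjunction from them. We keep the outline of an order-reversed extension followed by a downset completion, but we replace upsets by binary relations, multiplied by composition. The two axioms of an implication then give the two oplax inequalities for $\nabla$ directly, and the ternary relation, the three claims and the residual all disappear. Representing an ordered monoid by relations goes back to Zaretskii \cite{Zar}; see \cite{BG} for quantales. The relations we use are the order-theoretic case of left Tambara modules \cite{Tam}, \cite{PS}. The relation ``$x \to y \in P$'' attached to a filter or an upset $P$ is implicit in the canonical models of \cite{CJ} and \cite{AT}. What we add is the observation that, on Tambara modules, this last construction is the required temporal modality. The only hypothesis left is $a \to b \leq c \otimes a \to c \otimes b$. In \cite{AT}, just before Theorem 6.2, this condition is shown to be necessary and its sufficiency is left open. We know of no earlier answer.\\

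The paper is organized as follows. Sections \ref{Pre}, \ref{Imp} and \ref{ST} fix the definitions of quantales, abstract implications and non-commutative spacetimes, in the terminology of \cite{AT}. Section \ref{Rep} contains the two proofs. They are independent of each other and use no result from the literature.

\section{Preliminaries}\label{Pre}

\begin{dfn}
A \emph{monoidal poset} $\mathcal{M}=(M, \leq, \otimes, e)$ is a monoid with a partial order for which $\otimes$ is monotone in both arguments. A monotone map $f$ between monoidal posets is \emph{oplax} if $f(e) \leq e$ and $f(a \otimes b) \leq f(a) \otimes f(b)$, for all $a$ and $b$. It is a \emph{strict monoidal embedding} if these two inequalities are equalities and $f(a) \leq f(b)$ implies $a \leq b$. A \emph{quantale} is a monoidal poset in which all joins exist and $\otimes$ preserves them in each argument. A \emph{locale} is a quantale whose multiplication is the meet.
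\end{dfn}

We need one standard construction. For a subset $S$ of a monoidal poset $\mathcal{M}$, let $\dn S$ be the set of elements lying below some element of $S$, and write $\dn a$ for $\dn \{a\}$. The \emph{downset completion} $D(\mathcal{M})$ consists of the sets $I \subseteq M$ with $I=\dn I$, ordered by inclusion, with the multiplication
\[
I \otimes J=\dn \{a \otimes b \mid a \in I, \ b \in J\}
\]
and the unit $\dn e$. Both bracketings of $I \otimes J \otimes K$ give the downset generated by the products $a \otimes b \otimes c$ with $a \in I$, $b \in J$ and $c \in K$. Joins are unions, and the multiplication distributes over them. Hence $D(\mathcal{M})$ is a quantale. Since $\dn a \otimes \dn b=\dn (a \otimes b)$, and $\dn a \subseteq \dn b$ iff $a \leq b$, the map $a \mapsto \dn a$ is a strict monoidal embedding.

\section{Abstract Implications}\label{Imp}
Throughout, $\otimes$ binds more tightly than $\to$.

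\begin{dfn}\label{DefImp}
An \emph{implication} on a monoidal poset $(A, \leq, \otimes, e)$ is a binary operation $\to$, order reversing in its first argument and order preserving in its second, such that for all $a, b, c \in A$:
\begin{itemize}
\item[$(i)$] $e \leq a \to a$,
\item[$(ii)$] $(a \to b) \otimes (b \to c) \leq a \to c$.
\end{itemize}
In this case $\mathcal{A}=(A, \leq, \otimes, e, \to)$ is a \emph{strong algebra}. We say that $\mathcal{A}$ \emph{internalizes its monoidal structure} if, in addition, for all $a, b, c \in A$:
\begin{itemize}
\item[$(iii)$] $a \to b \leq c \otimes a \to c \otimes b$.
\end{itemize}
\end{dfn}

\begin{rem}\label{Closed}
The hypothesis of \cite[Theorem 6.2]{AT} is that $\mathcal{A}$ internalizes its \emph{closed} monoidal structure. By definition, this is $(iii)$ together with two more requirements: there is a left residual, i.e., an operation $\Rightarrow$ such that $a \otimes b \leq c$ iff $b \leq a \Rightarrow c$, and it satisfies $a \otimes b \to c \leq b \to (a \Rightarrow c)$. We will use neither of these two.
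\end{rem}

\begin{exam}\label{Nat}
On $(\mathbb{N}, \leq, \cdot, 1)$, let $a \to b$ be $1$ if $a \leq b$ and $0$ otherwise. This is an implication satisfying $(iii)$. There is no left residual, because $0 \Rightarrow 0$ would be a greatest natural number.
\end{exam}

\section{Non-Commutative Spacetimes}\label{ST}

\begin{dfn}
A \emph{non-commutative spacetime} $\mathcal{S}=(\mathscr{X}, \nabla)$ consists of a quantale $\mathscr{X}$ and an oplax map $\nabla: \mathscr{X} \to \mathscr{X}$ that preserves all joins. Its implication is
\[
u \to_{\mathcal{S}} v=\bigvee \{w \in \mathscr{X} \mid u \otimes \nabla w \leq v\}.
\]
A \emph{strong algebra embedding} $i: \mathcal{A} \to \mathcal{S}$ is a strict monoidal embedding into $\mathscr{X}$ such that $i(a \to b)=i(a) \to_{\mathcal{S}} i(b)$, for all $a, b \in A$.
\end{dfn}

As the map $w \mapsto u \otimes \nabla w$ preserves all joins, we have
\begin{equation}\label{Adj}
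w \leq u \to_{\mathcal{S}} v \quad \text{iff} \quad u \otimes \nabla w \leq v.
\end{equation}

\section{Representation Theorems}\label{Rep}
We first prove the general form. In any strong algebra,
\begin{equation}\label{Yoneda}
c \leq a \to b \quad \text{iff} \quad (x \to a) \otimes c \leq x \to b \ \text{ for all } x \in A.
\end{equation}
Indeed, the left side implies the right by $(ii)$. Conversely, taking $x=a$ and using $(i)$ gives $c=e \otimes c \leq (a \to a) \otimes c \leq a \to b$. This observation appears in \cite{AT} and is an instance of the enriched Yoneda lemma; see \cite{Law}.

\begin{thm}\label{General}(General Representation)
Let $\mathcal{A}$ be a strong algebra. Then there are a non-commutative spacetime $\mathcal{S}=(\mathscr{X}, \nabla)$, a monotone map $F: \mathscr{X} \to \mathscr{X}$ and a strict monoidal embedding $i: \mathcal{A} \to \mathscr{X}$ such that $i(a \to b)=F(i(a)) \to_{\mathcal{S}} F(i(b))$, for all $a, b \in A$.
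\end{thm}
\begin{proof}
Let $\mathscr{X}$ be the quantale of all functions $f: A \to D(\mathcal{A})$, with the pointwise order and operations. Define
\[
i(a)(x)=\dn a, \qquad (\nabla f)(x)=\bigcup_{y \in A} f(y), \qquad F(f)(x)=\dn \{x \to c \mid c \in f(x)\}.
\]
The map $i$ is a strict monoidal embedding, because $a \mapsto \dn a$ is one. The map $F$ is monotone and $F(i(a))(x)=\dn (x \to a)$. The map $\nabla$ preserves joins and sends $f$ to the least constant function above $f$. It is oplax, because the unit is constant and $\nabla f \otimes \nabla g$ is a constant function above $f \otimes g$. Finally, for any $f \in \mathscr{X}$, by \eqref{Adj} and \eqref{Yoneda},
\begin{align*}
& f \leq F(i(a)) \to_{\mathcal{S}} F(i(b)) \\
\text{iff} \quad & F(i(a)) \otimes \nabla f \leq F(i(b)) \\
\text{iff} \quad & (x \to a) \otimes c \leq x \to b \ \text{ for all } x, y \in A \text{ and } c \in f(y) \\
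\text{iff} \quad & c \leq a \to b \ \text{ for all } y \in A \text{ and } c \in f(y) \\
\text{iff} \quad & f \leq i(a \to b). \qedhere
\end{align*}
\end{proof}

\begin{rem}
The spacetime and the embedding depend only on the underlying monoidal poset, and the implication enters through $F$ alone. If $\mathcal{A}$ is finite or commutative, so is $\mathscr{X}$. If the multiplication of $\mathcal{A}$ is the meet, then $I \otimes J=I \cap J$ in $D(\mathcal{A})$, and $\mathscr{X}$ is a locale. For a bounded distributive lattice, the setting of \cite[Lemma 5.1]{Geo}, one may replace $D(\mathcal{A})$ by the locale of ideals and the union in $\nabla$ by the join of ideals. The set $F(f)(x)$ is then an ideal, since a monotone image of a directed set is directed. The rest of the proof is unchanged, and $i$ becomes a bounded lattice embedding.
\end{rem}

We now turn to the exact form. Without $F$, we need for each $c$ an element $\nabla c$ such that $a \otimes \nabla c \leq b$ holds for precisely those pairs $(a, b)$ with $c \leq a \to b$. Thus the missing element is specified by a binary relation on $A$, and we will take it to be that relation. The reader should think of a relation $R$ as a new element and read $a \mathrel{R} b$ as ``$a \otimes R \leq b$''. This reading explains the two closure conditions below. It also explains why relations are ordered by reverse inclusion: a smaller element satisfies more of these inequalities.

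\begin{thm}\label{Exact}(Exact Representation)
A strong algebra $\mathcal{A}$ has a strong algebra embedding into a non-commutative spacetime if and only if it internalizes its monoidal structure.
\end{thm}
\begin{proof}
Necessity is as in \cite{AT}. In any non-commutative spacetime, \eqref{Adj} gives $w \otimes u \otimes \nabla (u \to_{\mathcal{S}} v) \leq w \otimes v$ and hence $u \to_{\mathcal{S}} v \leq w \otimes u \to_{\mathcal{S}} w \otimes v$. An embedding reflects this inequality.\\

For sufficiency, assume $(iii)$. Let $M$ be the set of relations $R \subseteq A \times A$ such that:
\begin{itemize}
\item[(a)] if $x' \leq x \mathrel{R} y \leq y'$, then $x' \mathrel{R} y'$,
\item[(b)] if $x \mathrel{R} y$, then $(c \otimes x) \mathrel{R} (c \otimes y)$, for all $c \in A$.
\end{itemize}
The set $M$ is closed under the composition
\[
R \cmp S=\{(x, z) \mid x \mathrel{R} y \mathrel{S} z \text{ for some } y\},
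\]
and it contains the order $\leq$ of $A$, which is a unit by (a). Writing $R \sqsubseteq S$ for $R \supseteq S$, we obtain a monoidal poset $\mathcal{M}$ with the order $\sqsubseteq$. For $a \in A$ and $R \in M$, define
\[
\rho(a)=\{(x, y) \mid x \otimes a \leq y\}, \qquad \delta(R)=\{(x, y) \mid e \mathrel{R} (x \to y)\}.
\]
We have $\rho(a) \in M$, since $\otimes$ is monotone and associative. The set $\{z \mid e \mathrel{R} z\}$ is upward closed, so $\delta(R)$ satisfies (a) by the monotonicity conditions on $\to$, and (b) by $(iii)$. Hence $\delta(R) \in M$.\\

First, for all $a, b \in A$ and $R \in M$,
\begin{equation}\label{Key}
\rho(a) \cmp R \sqsubseteq \rho(b) \quad \text{iff} \quad a \mathrel{R} b.
\end{equation}
From left to right, the pair $(e, b)$ lies in $\rho(b)$ and hence in $\rho(a) \cmp R$. So $a \leq y \mathrel{R} b$ for some $y$, and $a \mathrel{R} b$. From right to left, if $(x, y) \in \rho(b)$, then $(x \otimes a) \mathrel{R} (x \otimes b) \leq y$ by (b). As $(x, x \otimes a) \in \rho(a)$, we get $(x, y) \in \rho(a) \cmp R$.

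By definition, $\rho(e)$ is the unit of $\mathcal{M}$. Also $\rho(a) \cmp \rho(b)=\rho(a \otimes b)$, because there is a $y$ with $x \otimes a \leq y$ and $y \otimes b \leq z$ iff $x \otimes a \otimes b \leq z$. Taking the unit for $R$ in \eqref{Key} shows that $\rho(a) \sqsubseteq \rho(b)$ iff $a \leq b$. Thus $\rho$ is a strict monoidal embedding. Two more applications of \eqref{Key} give
\begin{equation}\label{Res}
\rho(a) \cmp \delta(R) \sqsubseteq \rho(b) \quad \text{iff} \quad e \mathrel{R} (a \to b) \quad \text{iff} \quad R \sqsubseteq \rho(a \to b).
\end{equation}

Secondly, the monotone map $\delta$ is oplax. If $x \leq y$, then $e \leq x \to x \leq x \to y$ by $(i)$, which says that $\delta(\rho(e)) \sqsubseteq \rho(e)$. If $(x, y) \in \delta(R)$ and $(y, z) \in \delta(S)$, then by (b) for $S$ and by $(ii)$,
\[
e \;\mathrel{R}\; (x \to y) \;\mathrel{S}\; \big((x \to y) \otimes (y \to z)\big) \;\leq\; x \to z.
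\]
So $(x, z) \in \delta(R \cmp S)$, which says that $\delta(R \cmp S) \sqsubseteq \delta(R) \cmp \delta(S)$.\\

It remains to pass to downsets, taken with respect to $\sqsubseteq$. Put
\[
\mathscr{X}=D(\mathcal{M}), \qquad \nabla I=\dn \{\delta(R) \mid R \in I\}, \qquad i(a)=\dn \rho(a).
\]
Then $i$ is a strict monoidal embedding and $\nabla$ preserves unions. Moreover, $\nabla$ is oplax, since $\nabla i(e)=\dn \delta(\rho(e)) \subseteq i(e)$ and, with $R$ ranging over $I$ and $S$ over $J$,
\[
\nabla (I \otimes J)=\dn \{\delta(R \cmp S)\} \subseteq \dn \{\delta(R) \cmp \delta(S)\}=\nabla I \otimes \nabla J.
\]
So $\mathcal{S}=(\mathscr{X}, \nabla)$ is a non-commutative spacetime. The inclusion $i(a) \otimes \nabla I \subseteq i(b)$ says that $\rho(a) \cmp \delta(R) \sqsubseteq \rho(b)$ for every $R \in I$. By \eqref{Res}, this is equivalent to $I \subseteq i(a \to b)$. Hence $i(a) \to_{\mathcal{S}} i(b)=i(a \to b)$, by \eqref{Adj}.
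\end{proof}

\begin{rem}
By Remark \ref{Closed}, Theorem \ref{Exact} contains \cite[Theorem 6.2]{AT}, and by Example \ref{Nat} it applies to strictly more algebras. Here again, the spacetime is finite whenever $\mathcal{A}$ is.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AT}
A. Akbar Tabatabai, Implication via spacetime, in: \emph{Mathematics, Logic, and their Philosophies: Essays in Honour of Mohammad Ardeshir}, Springer, 2021. Theorem numbers refer to arXiv:2001.00997.

\bibitem{Geo}
A. Akbar Tabatabai, On geometric implications, arXiv:2405.04625, 2024.

\bibitem{AAM}
A. Akbar Tabatabai, M. Alizadeh and M. Memarzadeh, On a generalization of Heyting algebras I, arXiv:2405.11364, 2024.

\bibitem{BG}
C. Brown and D. Gurr, A representation theorem for quantales, \emph{Journal of Pure and Applied Algebra} 85 (1993), 27--42.

\bibitem{CJ}
S. Celani and R. Jansana, Bounded distributive lattices with strict implication, \emph{Mathematical Logic Quarterly} 51 (2005), 219--246.

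\bibitem{Hal}
P. R. Halmos, Algebraic logic, I. Monadic Boolean algebras, \emph{Compositio Mathematica} 12 (1954--1956), 217--249.

\bibitem{Law}
F. W. Lawvere, Metric spaces, generalized logic, and closed categories, \emph{Rendiconti del Seminario Matematico e Fisico di Milano} 43 (1973), 135--166.

\bibitem{Mac}
S. Mac Lane, \emph{Categories for the Working Mathematician}, Springer, 1971.

\bibitem{PS}
C. Pastro and R. Street, Doubles for monoidal categories, \emph{Theory and Applications of Categories} 21 (2008), 61--75; arXiv:0711.1859.

\bibitem{Tam}
D. Tambara, Distributors on a tensor category, \emph{Hokkaido Mathematical Journal} 35 (2006), 379--425.

\bibitem{Vi}
A. Visser, A propositional logic with explicit fixed points, \emph{Studia Logica} 40 (1981), 155--175.

\bibitem{Zar}
K. A. Zaretskii, The representation of ordered semigroups by binary relations (in Russian), \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} 1959, no. 6, 48--50.

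\end{thebibliography}

\end{document}
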